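\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\title{Excursion sets of general stable random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
High level asymptotics for the mean Euler characteristic of the excursion sets of stable random fields are known for some special classes, which are conditionally stationary and Gaussian. We obtain them for every sufficiently smooth $\alpha$-stable field on a convex polytope in $\R^N$, together with those of the Betti numbers, their moments, and the mean Lipschitz-Killing curvatures. No stationarity, symmetry, non-degeneracy or Morse condition is imposed.

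We also find exactly how much smoothness is needed. The result for $p$-th moments holds for all fields with $C^k$ sample paths if and only if $k\ge pN/\alpha$ when $\alpha<1$, $k>pN$ when $\alpha=1$, and $k\ge pN$ when $\alpha>1$.
\end{abstract}

\section{Introduction}

Let $f$ be a real $\alpha$-stable random field, $0<\alpha<2$, with smooth sample paths over $M\subset\R^N$. Our subject is the mean geometry, for large $u$, of the \emph{excursion sets}
\[
A_u(f,M)=\{t\in M: f(t)\ge u\}.
\]

For Gaussian fields there are exact formulae for the mean Euler characteristic of these sets, for which see \cite{RFG}. The stable theory began with level crossings on the line \cite{ASG93,AS97}. In higher dimensions, Adler, Samorodnitsky and Taylor \cite{AST} computed the limit of $u^\alpha$ times the mean Euler characteristic for sub-Gaussian fields, and for harmonisable and concatenated-harmonisable fields whose control measure has a bounded density and compact support. Their method is to condition until the field is stationary and Gaussian. Later work on Gaussian mixtures \cite{DEO,CDO} also rests on the Gaussian formulae.

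The same authors left the Gaussian framework in \cite{AST13}. For infinitely divisible fields with regularly varying L\'evy measure they found the limiting conditional \emph{distribution} of the numbers of high critical points, assuming that the field and all the sections of its kernel are Morse functions. That paper shows that a high excursion looks like a single large jump, and so tells us what the limit of the means ought to be. Convergence in distribution does not, however, control the means.

This paper has two aims. The first is to prove, for an arbitrary smooth stable field with L\'evy measure $\nu$, that
\begin{equation}\label{e:intro}
\lim_{u\to\infty}u^\alpha\,\E\{\psi(A_u(f,M))\}=\int\psi(A_1(g,M))\,\nu(dg).
\end{equation}
Here $\psi$ can be the Euler characteristic, a Betti number, a power of one of these, or a Lipschitz-Killing curvature. The second is to identify the exact order of smoothness which guarantees \eqref{e:intro}, including what happens at the critical order itself.

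We shall not use the Kac-Rice formula. Its place is taken by a deterministic bound on Betti numbers averaged over levels. The largest jumps of $f$ supply the averaging, even though $u$ is fixed.

A word on scope is in order. Our parameter sets are convex polytopes, and Section~\ref{s:sharp} shows that general convex sets cannot be allowed. Our smoothness condition is optimal for the class of all stable fields, but particular fields can get by with less. Thus we do not recover the results of \cite{AST} for isotropic fields on general convex sets or for all $C^2$ sub-Gaussian fields, nor those of \cite{AS97} for processes that are merely absolutely continuous.

Section~\ref{s:euler} fixes the geometric notation, and Section~\ref{s:det} describes the deterministic bound. The main result is in Section~\ref{s:main}, and Section~\ref{s:ex} applies it to harmonisable and moving average fields. In Section~\ref{s:sharp} we show that its condition cannot be weakened, and in Section~\ref{s:LK} we extend it to Lipschitz-Killing curvatures. An appendix contains the proof of the deterministic bound.

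\section{Euler characteristics and Betti numbers}\label{s:euler}

Throughout, $M$ is a compact convex polytope in $\R^N$ with non-empty interior, for example a rectangle, and $M'$ is a convex polytope of any dimension contained in $M$. Constants $C,c>0$ change from line to line. They depend on $M'$ only through the number of its vertices.

For real $k>0$ let $m=\lfloor k\rfloor$. We write $\|g\|$ for the sum of the supremum norms over $M$ of the derivatives of $g$ of orders $0,\dots,m$, plus, if $k>m$, the H\"older seminorms of exponent $k-m$ of those of order $m$. The separable Banach space $C^k(M)$ is the completion of the polynomials in this norm. For integer $k$ it is the usual space, and it always contains the H\"older functions of any order $k'>k$.

Since $\|gh\|\le C\|g\|\|h\|$, a geometric series gives a $\kappa\in(0,\frac12]$ such that
\begin{equation}\label{e:alg}
\Big\|\frac g{1-h}-g\Big\|\le\kappa^{-1}\|h\|\,\|g\|\le\|g\|\qquad\text{whenever }\|h\|\le\kappa .
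\end{equation}
For such $h$, and $x>0$, we have the elementary but crucial identity
\begin{equation}\label{e:ratio}
A_1(xg+h,M')=A_{1/x}\Big(\frac g{1-h},M'\Big).
\end{equation}

For compact $X$, let $\beta_j(X)$ be the dimension of the $j$-th \v Cech cohomology group with real coefficients. Set $\beta=\sum_j\beta_j$ and, when this is finite, let $\varphi=\sum_j(-1)^j\beta_j$ be the Euler characteristic. The Mayer-Vietoris sequence gives, for finitely many compact sets,
\begin{equation}\label{e:MV}
\beta\Big(\bigcup_i X_i\Big)\le\sum_{J\ne\emptyset}\beta\Big(\bigcap_{i\in J}X_i\Big),\qquad
\beta(X)\le\beta(X\cup Y)+\beta(X\cap Y).
\end{equation}
A \emph{topological functional} is a real function $\psi$ of the homeomorphism type of a compact set.

We call a level $y$ \emph{regular} for $g\in C^1(M)$ on $M'$ if it is not a critical value of the restriction of $g$ to any open face of $M'$, the vertices and the interior included. By Sard's theorem, almost every level is regular when $k\ge N$. In \eqref{e:ratio}, the level on the left is regular exactly when the one on the right is.

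\begin{lemma}\label{l:stab}
If $y$ is regular for $g$ on $M'$, and $\tilde g$ is close enough to $g$ in $C^1(M)$, then $y$ is regular for $\tilde g$, and $A_y(\tilde g,M')$ is homeomorphic to $A_y(g,M')$.
\end{lemma}

\begin{proof}
At each point of $Z=\{t\in M':g(t)=y\}$, some vector parallel to the smallest face containing the point increases $g$. A partition of unity yields a smooth vector field, tangent to all faces, along which $g$ has positive derivative on $Z$. Its flow preserves $M'$ and identifies a neighbourhood of $Z$ with $Z\times[-\eta,\eta]$, with $g$ having positive derivative in the second coordinate.

If $\tilde g$ is close to $g$ it has the last property as well, and the two excursion sets agree outside this neighbourhood. Inside it, $\{\tilde g=y\}$ is the graph of a continuous function $Z\to(-\eta,\eta)$. Sliding along the flow lines gives the homeomorphism.
\end{proof}

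In particular, $g\mapsto\psi(A_1(g,M'))$ is locally constant, and so measurable, on the open set where the level $1$ is regular.

\section{Deterministic excursion set geometry}\label{s:det}

At a given level, the Betti numbers of an excursion set cannot be bounded in terms of $\|g\|$. The following result, proved in the appendix, says that the levels at which they are large are few.

\begin{theorem}\label{t:det}
Let $k\ge N$ and $k>1$. There are seminorms $\Lambda_l$, $l\ge0$, on $C^k(M)$, with $\Lambda_l(g)\le C_0\|g\|$ and $\lim_l\Lambda_l(g)=0$ for all $g$, which have the following properties. If $\Lambda_l(g)\le1$, then for each $j>l$ there is a finite family $\cI_j(g)$ of intervals of length $2^{-jk}$ (repetitions allowed) and a number $n_j(g)\ge\#\cI_j(g)$, such that
\begin{gather}
\beta(A_y(g,M'))\le C2^{lN}+C\sum_{j>l}\ \sum_{I\in\cI_j(g)}\one_I(y)\quad\text{for almost all }y,\label{e:det1}\\
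\sum_{j>l}2^{-jN}n_j(g)\le C.\label{e:det2}
\end{gather}
If also $\Lambda_l(\tilde g)\le1$ and $C_0\|\tilde g-g\|\le2^{-j(k-1)}$, then $\#\cI_j(\tilde g)\le n_j(g)$.
\end{theorem}

Bounds of this kind have a long history. For numbers of components they go back to Kronrod \cite{Kr}; see also \cite{Iv,Gu}. Yomdin \cite{Yo85} treated Betti numbers by local polynomial approximation, and Buhovsky et al.\ \cite{BP} developed a multiscale version of his method, which our proof follows in outline. They showed that the number of persistent homology classes with lifetime above $\delta$ is $O(\delta^{-N/k})$, which corresponds to bounding each term in \eqref{e:det2}. Perez \cite{Pe} deduced that, for $k>N$, the Betti numbers are integrable in the level and depend continuously on $g$ in the $L^1$ sense. For surfaces, the case $k=N=2$ is in \cite{PPS}. To reach the critical order of smoothness we need, in addition, that the whole sum \eqref{e:det2} is bounded, and the stability expressed by the last assertion.

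\begin{corollary}\label{c:Lp}
Let $p\ge1$ and $\theta=pN/k\le1$. If $w$ is an absolutely continuous measure with $w(I)\le|I|^\theta$ for all intervals $I$, then
\begin{equation}\label{e:Lp}
\int\big(\beta(A_y(g,M'))-C2^{lN}\big)_+^p\,w(dy)\le C\Lambda_l(g)^\theta .
\end{equation}
This includes the case $k=1$, with seminorms having the same two properties as before.
\end{corollary}

\begin{proof}
If $k>1$, apply Theorem~\ref{t:det} to $g/\lambda$, for any $\lambda>\Lambda_l(g)$. By Minkowski's inequality, the $p$-th root of the integral is at most
\[
C\sum_{j>l}n_j(g/\lambda)\,(\lambda2^{-jk})^{\theta/p}\le C\lambda^{\theta/p}.
\]
If $k=1$, then $N=p=\theta=1$, and $\beta$ exceeds the number of roots of $g=y$ by at most one. Cut $M'$ into $2^l$ equal intervals, and let $\Lambda_l(g)$ be the largest oscillation of $g'$ over one of them. An interval on which $g'$ does not vanish contains at most one root. On the others $|g'|\le\Lambda_l(g)$, and the number of roots integrates over $y$ to $\int|g'|$.
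\end{proof}

\begin{corollary}\label{c:cont}
Let $p\ge1$ and $pN/k\le\min(1,\alpha)$, and let $\psi$ be a topological functional with $|\psi|\le\beta^p$. Then
\begin{equation}\label{e:Psi}
\Psi(g)=\int_0^\infty\psi(A_y(g,M'))\,\alpha y^{\alpha-1}\,dy
\end{equation}
converges absolutely. On the ball $\|g\|\le2$ it is continuous and bounded by $C$.
\end{corollary}

\begin{proof}
Since $\Psi(xg)=x^\alpha\Psi(g)$ for $x>0$, we can assume $\|g\|\le2$. Only $y\le2$ then contributes, and $w(dy)=\alpha y^{\alpha-1}\one_{(0,2]}(y)\,dy$ satisfies $w(I)\le C|I|^\theta$. Boundedness is \eqref{e:Lp} with $l=0$.

If $g_n\to g$, the integrands converge almost everywhere by Lemma~\ref{l:stab}. They are uniformly integrable by \eqref{e:Lp}, since $\lim_n\Lambda_l(g_n)=\Lambda_l(g)$, and this is small for large $l$.
\end{proof}

\section{General stable fields}\label{s:main}

A field $f$ with $\alpha$-stable finite dimensional distributions and sample paths in $C^k(M)$ is an $\alpha$-stable random element of this space. It therefore has a L\'evy measure $\nu$ on $C^k(M)\setminus\{0\}$, homogeneous of order $-\alpha$. Here is our main result.

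\begin{theorem}\label{t:main}
Let $p\ge1$, and let $f$ be an $\alpha$-stable random field with sample paths in $C^k(M)$, where
\begin{equation}\label{e:k}
k\ge pN/\alpha\ \text{ if }\alpha<1,\qquad k>pN\ \text{ if }\alpha=1,\qquad k\ge pN\ \text{ if }\alpha>1 .
\end{equation}
Then there is a $u_0\ge0$, equal to zero if $f$ is symmetric, such that each level $u>u_0$ is almost surely regular and $\E\{\beta(A_u(f,M))^p\}<\infty$. For every topological functional with $|\psi|\le\beta^p$,
\begin{equation}\label{e:main}
\lim_{u\to\infty}u^\alpha\,\E\{\psi(A_u(f,M))\}=\int\psi(A_1(g,M))\,\nu(dg),
\end{equation}
and the integral converges absolutely.
\end{theorem}

Taking $p=1$ covers the Euler characteristic and each Betti number, while for $C^\infty$ fields all their moments are covered. Taking indicator functions gives the limiting law of the homeomorphism type of the excursion set, given that it is non-empty, whenever the limit for $\psi=\one_{\{A\ne\emptyset\}}$ is positive.

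The limit is easy to write in terms of a kernel. Suppose that $f(t)=\int g_s(t)\,Z(ds)$, where $g_s\in C^k(M)$ and $Z$ is a symmetric $\alpha$-stable (S$\alpha$S) random measure with control measure $\mu$; cf.\ \cite{ST}. Then the right hand side of \eqref{e:main} is
\begin{equation}\label{e:kernel}
\frac{C_\alpha}2\int\big(\Psi(g_s)+\Psi(-g_s)\big)\,\mu(ds),\qquad C_\alpha=\Big(\int_0^\infty x^{-\alpha}\sin x\,dx\Big)^{-1},
\end{equation}
with $M'=M$ in \eqref{e:Psi}.

Before turning to the proof, it is worth seeing where the three cases of \eqref{e:k} come from. A function of unit norm can carry about $r^{-N}$ bumps of width $r$ and height $r^k$. These can reach the level $u$ by being multiplied by a coefficient of order $r^{-k}$, which has probability of order $r^{k\alpha}$. Alternatively, they can sit on a plateau that happens to lie just below $u$, which has probability of order $r^k$. The first route is the more likely when $\alpha<1$, and the second when $\alpha>1$. When $\alpha=1$ they are equally likely, as are about $\log(1/r)$ intermediate routes, and the logarithm destroys the endpoint. Section~\ref{s:sharp} makes this precise.

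For the proof we need the series representation of stable random elements (\cite{Ro}; see also \cite[Chapter 5]{LT}). The case $\nu=0$ is trivial, so we rescale $f$ to make $\nu\{\|g\|>1\}=1$. There is then a random function $V$, with $\|V\|=1$, such that
\begin{equation}\label{e:series}
\nu(\cdot)=\E\int_0^\infty\one\{xV\in\cdot\}\,\alpha x^{-\alpha-1}dx,\qquad
f\overset d=f_0+\sum_{i\ge1}\big(\xi_iV_i-c_i\E V\big),
\end{equation}
the series converging almost surely in $C^k(M)$. Here $\xi_i=\Gamma_i^{-1/\alpha}$, the $\Gamma_i$ are the points of a unit rate Poisson process on $(0,\infty)$, the $V_i$ are copies of $V$ independent of each other and of the $\Gamma_i$, and $f_0\in C^k(M)$ is deterministic. We take $c_i=i^{-1/\alpha}$ if $\alpha\ge1$ and $i\ge2$, and $c_i=0$ otherwise. If $f$ is symmetric, then $\E V=f_0=0$.

\medskip\noindent{\bf Proof of Theorem \ref{t:main}.}
With Section~\ref{s:LK} in mind we work over a general $M'$. We take $f$ to be the series in \eqref{e:series}, and set $u_0=2\|f_0\|/\kappa$. Define
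\[
\Phi(g)=\beta(A_1(g,M'))^p\ \text{ if the level $1$ is regular},\qquad\Phi(g)=\infty\ \text{ otherwise}.
\]
Finiteness of $\E\{\Phi(f/u)\}$ will thus include the claim that $u$ is almost surely regular.

The plan is to remove the largest jumps until what remains is small. Put
\[
a_K=\frac{c_1+\dots+c_K}K,\qquad h_K=f-\sum_{i\le K}(\xi_i-a_K)V_i .
\]
Note that $h_K$ does not involve $\xi_1,\dots,\xi_K$, and is symmetric in $V_1,\dots,V_K$. Since $(K-1)(a_{K-1}-a_K)=a_K-c_K$, we have
\begin{equation}\label{e:step}
\|h_{K-1}-h_K\|\le\xi_K+\eta_K,\qquad\text{where }\ \eta_K=2a_K+c_K\to0 .
\end{equation}
For $u>u_0$, let
\[
\tau=\min\{K\ge1:\ \|h_K\|\le\kappa u,\ \xi_{K+1}\le\kappa u\}.
\]
This is almost surely finite, by Lemma~\ref{l:tail} below.

Consider first the event $\{\tau=1\}$. It and $h_1=f-\xi_1V_1$ are determined by $(\Gamma_i,V_i)_{i\ge2}$. Given these variables and $V_1$, the point $\Gamma_1$ is uniform on $(0,\Gamma_2)$, so that $y=u/\xi_1$ has density $u^{-\alpha}\Gamma_2^{-1}\alpha y^{\alpha-1}$ on $(0,u/\xi_2)$. On $\{\tau=1\}$, \eqref{e:ratio} gives
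\[
A_u(f,M')=A_y\Big(\frac{V_1}{1-h_1/u},M'\Big).
\]
By \eqref{e:alg} this set is empty for $y>2$, while $u/\xi_2\ge2$. Hence
\begin{equation}\label{e:one}
u^\alpha\,\E\{\psi(A_u(f,M'));\ \tau=1\}=\E\Big\{\Gamma_2^{-1}\,\Psi\Big(\frac{V_1}{1-h_1/u}\Big);\ \tau=1\Big\}.
\end{equation}
As $u\to\infty$, almost surely $\tau=1$ eventually and $V_1/(1-h_1/u)\to V_1$. Also $\E\Gamma_2^{-1}=1$. By Corollary~\ref{c:cont} and dominated convergence, \eqref{e:one} is bounded by $C$ and tends to
\[
\E\Psi(V)=\int\psi(A_1(g,M'))\,\nu(dg).
\]
Since almost every $y$ is regular, the same computation gives $u^\alpha\E\{\Phi(f/u);\tau=1\}\le C$.

It remains to show that
\begin{equation}\label{e:rest}
\sum_{K\ge2}\E\{\Phi(f/u);\ \tau=K\}\ \text{ is finite for $u>u_0$, and is }o(u^{-\alpha}).
\end{equation}
Let $\Omega_K=\{\|h_K\|\le\kappa u,\ \xi_{K+1}\le\kappa u\}$. By \eqref{e:step}, for $K\ge2$,
\[
\{\tau=K\}\subset\big(\Omega_K\cap\{\|h_K\|+\eta_K>\kappa u/2\}\big)\cup\big(\Omega_K\cap\{\xi_K>\kappa u/2\}\big).
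\]
Put the first $K$ pairs $(\xi_i,V_i)$ in uniformly random order, which changes neither $f$ nor $h_K$. Condition on $(\Gamma_i)_{i>K}$ and on all the $V_i$, in their new order. This determines $\Omega_K$ and $h_K$. Conditionally, the reordered $\xi_i/u$, $i\le K$, are independent Pareto variables with threshold $\eps=\xi_{K+1}/u$. By this we mean that each exceeds $x\ge\eps$ with probability $(\eps/x)^\alpha$. Conditioning further on $\{\xi_K>\kappa u/2\}$ only replaces the threshold by $\max(\eps,\kappa/2)$.

On $\Omega_K$ both thresholds are at most $1$, so Lemma~\ref{l:key} below applies, with $h=h_K/u$ and $a=a_K/u$. It bounds the $K$-th term of \eqref{e:rest} by
\[
CK^C\Big(\E\big\{(1+a_K\Gamma_{K+1}^{1/\alpha})^2;\ \|h_K\|+\eta_K>\kappa u/2\big\}+(1+u^{-1})^2\,\P\{\xi_K>\kappa u/2\}\Big).
\]
By the Cauchy-Schwarz inequality, the expectation is at most $CK^C\P\{\|h_K\|+\eta_K>\kappa u/2\}^{1/2}$, and Lemma~\ref{l:tail} deals with the sum of these terms. The last probability is at most $(\kappa u/2)^{-\alpha K}/K!$, so the remaining terms have a finite sum, of order $u^{-2\alpha}$. This proves \eqref{e:rest}, and so the theorem, once we have the two lemmas. \qed
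\medskip

\begin{lemma}\label{l:key}
Assume \eqref{e:k}. Let $K\ge2$, $0<\eps\le1$ and $a\ge0$, with $a=0$ if $\alpha<1$. Let $\|h\|\le\kappa$ and $\|v_i\|\le1$. If $X_1,\dots,X_K$ are independent Pareto variables with threshold $\eps$, then
\[
\E\Big\{\Phi\Big(h+\sum_{i\le K}(X_i-a)v_i\Big)\Big\}\le CK^C(1+a/\eps)^2 .
\]
\end{lemma}

\begin{proof}
We start by creating an average over levels. Let $\delta=(2K(1+a/\eps))^{-1}$, and let $\zeta_1,\dots,\zeta_K$ be independent Pareto variables with threshold $\eps(1-\frac1{2K})$. If $1\le s\le1+\delta$ and $x\ge\eps$, then $a+(x-a)/s$ differs from $x$ by at most $\delta(x+a)\le x/(2K)$. The density of $a+s(\zeta_i-a)$ at $x$ is therefore at least
\[
\big(1+\tfrac1{2K}\big)^{-\alpha-2}\big(1-\tfrac1{2K}\big)^\alpha
\]
times that of $X_i$. The $K$-th power of this factor is bounded below. So we may replace each $X_i-a$ by $s(\zeta_i-a)$, at the cost of a constant. Averaging over $s$ and using \eqref{e:ratio}, we bound the expectation in the lemma by $C\delta^{-1}\E\{J\}$, where
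\[
J=\int_{1/2}^1\beta(A_y(H,M'))^p\,dy,\qquad H=\sum_{i\le K}(\zeta_i-a)\tilde v_i,\qquad\tilde v_i=\frac{v_i}{1-h},\quad\|\tilde v_i\|\le2 .
\]
It now suffices to show that $\E\{J\}\le CK^C(1+a)$.

Condition \eqref{e:k} says that $\theta=pN/k\le1$, and that either $\theta<\alpha$ or $\theta=\alpha<1$. If $\theta<\alpha$, Corollary~\ref{c:Lp} gives $J\le C(1+\|H\|^\theta)$, and we are done because $\E\zeta_i^\theta\le C$.

Suppose, then, that $\theta=\alpha<1$, so that $a=0$ and $k>1$. At the cost of a factor $K$, we restrict to the event that a given one of the $\zeta_i$, say $\zeta_1$, is the largest. Write $\zeta^*=\max_{i\ge2}\zeta_i$. Apply Theorem~\ref{t:det} with $l=0$ to
\[
g=\tilde v_1/\lambda,\qquad\tilde g=H/(\lambda\zeta_1),\qquad\text{where }\lambda=2C_0K .
\]
Both have $\Lambda_0\le1$, and $C_0\|\tilde g-g\|\le\zeta^*/\zeta_1$. Writing $r=2^{-j}$, we have $\#\cI_j(\tilde g)\le n_j(g)$ unless $\zeta^*>r^{k-1}\zeta_1$. In any case $\#\cI_j(\tilde g)\le Cr^{-N}$, by \eqref{e:det2}. On the scale of $H$ these intervals have length $\lambda\zeta_1r^k$. Thus, by \eqref{e:det1} and Minkowski's inequality,
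\begin{equation}\label{e:J}
J^{1/p}\le C+CK\sum_{j\ge1}\Big(n_j(g)+r^{-N}\one\{\zeta^*>r^{k-1}\zeta_1\}\Big)\min(1,\zeta_1r^k)^{1/p}.
\end{equation}

Since $\P\{\zeta_1>x\}\le x^{-\alpha}$ and $\alpha<1$, we have $\E\min(1,\zeta_1r^k)\le Cr^{k\alpha}=Cr^{pN}$. For the terms with the indicator, split according to whether or not $\zeta_1\le r^{1/2-k}$. If not, the indicator forces $\zeta^*>r^{-1/2}$. So, by independence,
\begin{align*}
\E\{\min(1,\zeta_1r^k);\ \zeta^*>r^{k-1}\zeta_1\}
&\le r^k\,\E\{\zeta_1;\ \zeta_1\le r^{1/2-k}\}+Cr^{k\alpha}\,\P\{\zeta^*>r^{-1/2}\}\\
&\le CKr^{pN}\big(r^{(1-\alpha)/2}+r^{\alpha/2}\big).
\end{align*}
The numbers $n_j(g)$ are not random. The $L^p(\P)$ norm of the right hand side of \eqref{e:J} is therefore at most $C+CK^2\sum_j(2^{-jN}n_j(g)+2^{-cj})$, which by \eqref{e:det2} is at most $CK^2$.
\end{proof}

\begin{lemma}\label{l:tail}
For every $d\ge0$, the sum $\sum_{K\ge2}K^d\,\P\{\|h_K\|+\eta_K>x\}^{1/2}$ is finite for $x>\|f_0\|$, and is $O(x^{-5\alpha/4})$ as $x\to\infty$.
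\end{lemma}

\begin{proof}
With $U_i=V_i-\E V$, we have $\|h_K\|\le\|f_0\|+\|Y_K\|+D_K$, where
\[
Y_K=a_K\sum_{i\le K}U_i+\sum_{i>K}c_iU_i,\qquad D_K=\sum_{i>K}|\xi_i-c_i| .
\]
Let $\gamma=1/\alpha-1$ if $\alpha<1$, and $\gamma=1/\alpha-1/2$ otherwise. The variable $\xi_i$ has a finite $q$-th moment when $q<i\alpha$. For fixed $q\ge1$ and large $i$, standard moment bounds for Gamma variables give $\|\xi_i-c_i\|_{L^q}\le C_qi^{-1-\gamma}$. Hence $\E D_K^q\le C_qK^{-\gamma q}$ whenever $0<q<(K+1)\alpha$.

If $\alpha<1$, then $Y_K=0$. Let $\alpha\ge1$. Since $D_1<\infty$, the series $\sum c_iU_i$ converges almost surely. Its terms are independent and uniformly bounded, so it converges in $L^1$ \cite[Chapter 6]{LT}. Averaging over the permutations of $U_1,\dots,U_K$ gives, for $n<K$,
\[
\frac{c_{n+1}+\dots+c_K}K\ \E\Big\|\sum_{i\le K}U_i\Big\|\le\E\Big\|\sum_{n<i\le K}c_iU_i\Big\| .
\]
As $\sum c_i=\infty$, letting first $K$ and then $n$ tend to infinity shows that $\E\|Y_K\|\to0$. Furthermore, $Ka_K^2+\sum_{i>K}c_i^2\le CK^{-\gamma}$, so the bounded differences inequality gives
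\[
\P\{\|Y_K\|>\E\|Y_K\|+s\}\le\exp(-cs^2K^\gamma).
\]

In all cases, then, $\|h_K\|+\eta_K\le\|f_0\|+\delta_K+R_K$, where the $\delta_K$ are constants tending to zero, $R_K\ge0$, and $\E R_K^q\le C_qK^{-\gamma q/2}$ for $q<(K+1)\alpha$. Choose $q\ge5\alpha/2$ with $\gamma q/4>d+1$. Apply Markov's inequality with this exponent when $(K+1)\alpha>q$, and with the exponent $5\alpha/2$ for the finitely many other $K\ge2$.
\end{proof}

\section{Harmonisable and moving average fields}\label{s:ex}

To apply Theorem~\ref{t:main} one only has to check smoothness, and for this there is a simple criterion. Let $f=\sum_i\Gamma_i^{-1/\alpha}W_i$, where the $W_i$ are independent copies of a symmetric random function $W$ on a ball $B\supset M$. Then
\begin{equation}\label{e:crit}
\E\|W\|^\alpha_{C^{k'}(B)}<\infty\ \text{ for some }k'>k\quad\Longrightarrow\quad f\in C^k(M)\ \text{ almost surely}.
\end{equation}
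Indeed, for $k<s<k'$ and large $q$, the Sobolev space $W^{s,q}(B)$ lies between $C^{k'}(B)$ and $C^k(B)$. It has Rademacher type 2, and $\sum\Gamma_i^{-2/\alpha}\|W_i\|_{C^{k'}(B)}^2<\infty$ almost surely, so the series converges in it. For such a field the limit in \eqref{e:main} is $\E\Psi(W)$.

The harmonisable S$\alpha$S field with control measure $\mu$, of total mass $\mu_0<\infty$, is obtained in the normalisation of \cite{AST} by taking
\[
W(t)=(C_\alpha\mu_0/b_\alpha)^{1/\alpha}\big(G_1\cos\langle\omega,t\rangle+G_2\sin\langle\omega,t\rangle\big).
\]
Here $G_1,G_2$ are standard normal, $\omega$ has law $\mu/\mu_0$, the three are independent, and
\[
b_\alpha=\E(G_1^2+G_2^2)^{\alpha/2}=2^{\alpha/2}\Gamma(1+\alpha/2).
\]
Write $d_M(\omega)=\max_{t\in M}\langle\omega,t\rangle-\min_{t\in M}\langle\omega,t\rangle$.

\begin{corollary}\label{c:harm}
Let $f$ be harmonisable, with $\int|\omega|^s\mu(d\omega)<\infty$ for some $s>N\max(1,\alpha)$. Then
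\[
\lim_{u\to\infty}u^\alpha\,\E\{\varphi(A_u(f,M))\}=C_\alpha\bigg(\frac{\mu_0\,\Gamma(\frac{1+\alpha}2)}{2\sqrt\pi\,\Gamma(1+\frac\alpha2)}+\frac1{2\pi}\int d_M(\omega)\,\mu(d\omega)\bigg).
\]
The same limit holds with $\beta_0$ in place of $\varphi$, and $\E\{\beta_j(A_u(f,M))\}=o(u^{-\alpha})$ for $j\ge1$.
\end{corollary}

\begin{proof}
Criterion \eqref{e:crit} holds with $k'=s/\alpha>N/\min(1,\alpha)$, so Theorem~\ref{t:main} applies with $p=1$. By homogeneity, $\E\Psi(W)=C_\alpha\mu_0\,\E\Psi(\cos(\langle\omega,\cdot\rangle+\Theta))$, with $\Theta$ an independent uniform phase. For $0<y<1$ the excursion set of the cosine consists of disjoint slabs, each of which meets $M$ in a convex set. Given $\omega$, the mean number meeting $M$ is $(d_M(\omega)+2\arccos y)/2\pi$. Now integrate against $\alpha y^{\alpha-1}dy$.
\end{proof}

For rectangles this is Theorem 5.1 of \cite{AST}, freed of the bounded density and the compact support. (In the arXiv version, the factor $2^{1-\alpha/2}$ in the first term should read $2^{\alpha/2-1}$.) For other polytopes it proves the anisotropic formula derived heuristically there. The same moment condition gives \eqref{e:main} for concatenated-harmonisable fields, where $W$ is a sum of finitely many independent waves.

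Moving averages $f(t)=\int_{\R^N}g(t-s)\,Z(ds)$, with $Z$ S$\alpha$S and Lebesgue control measure, lie outside the scope of \cite{AST}. Suppose that $\int\|g(\cdot-s)\|^\alpha_{C^{k'}(B)}\,ds<\infty$ for some $k'>N/\min(1,\alpha)$. Suppose also that $g\ge0$, and that $\{g\ge y\}$ is a ball of radius $\rho(y)$ for $0<y<\max g$. Then \eqref{e:kernel} and Steiner's formula give
\[
\lim_{u\to\infty}u^\alpha\,\E\{\varphi(A_u(f,M))\}=\frac{C_\alpha}2\sum_{j=0}^N|B^{N-j}|\,\cL_j(M)\int_0^{\max g}\rho(y)^{N-j}\alpha y^{\alpha-1}dy ,
\]
where $|B^n|$ is the volume of the unit ball of $\R^n$ and the $\cL_j(M)$ are the Lipschitz-Killing curvatures of $M$.

\section{On the need for smoothness}\label{s:sharp}

\begin{theorem}\label{t:sharp}
Let $p\ge1$ and $k>0$, and suppose that \eqref{e:k} fails. Then there is an S$\alpha$S field with sample paths in $C^k(M)$ such that
\[
\E\{|\varphi(A_u(f,M))|^p\}=\infty\qquad\text{for every }u>0 .
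\]
If $1\le k<pN/\min(1,\alpha)$, there is also a \emph{stationary} S$\alpha$S field with sample paths in $C^k(M)$ such that $u^\alpha\,\E\{|\varphi(A_u(f,M))|^p;\ u\text{ is regular}\}\to\infty$.
\end{theorem}

\begin{proof}
Take disjoint cubes of side $cj^{-2}$, for all large $j$, in a compact subset of the interior of $M$. Put $r_j=2^{-2^j}$ and $s_j=r_j^k/j$. In the $j$-th cube place $m_j\ge c(j^2r_j)^{-N}$ disjoint closed balls of radius $r_j$, with centres $t_{ji}$. Let $\chi$ be smooth and radial, with $\chi(0)=1$, vanishing for $|t|\ge1$, and with non-zero gradient for $0<|t|<1$. Set
\[
g(t)=\sum_{j,i}s_j\,\chi\big((t-t_{ji})/r_j\big).
\]
The supports are disjoint, and each term of the $j$-th generation has norm $O(1/j)$, so $g\in C^k(M)$. For $y>0$, the set $A_y(g,M)$ is a finite disjoint union of balls or points, and
\[
\varphi(A_y(g,M))\ge m_j\qquad\text{for }0<y\le s_j .
\]
Let $X$ and $X'$ be independent standard S$\alpha$S variables, and fix $u>0$. In each of the three ways in which \eqref{e:k} can fail, we give a lower bound for the moment which tends to infinity with $j$.

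If $\alpha<1$ and $k\alpha<pN$, take $f=Xg$. The event $X\ge u/s_j$ gives the bound $c\,m_j^ps_j^\alpha\ge c\,j^{-C}r_j^{k\alpha-pN}$.

If $\alpha\ge1$ and $k<pN$, take $f=X(1+g)$. The event $u/(1+s_j)\le X<u$ gives the bound $c\,m_j^ps_j\ge c\,j^{-C}r_j^{k-pN}$.

If $\alpha=1$ and $k=pN$, take $f=X'+Xg$. The event $u-s_jX\le X'<u$ has probability at least $c\,s_j\E\{X;\,0<X<1/s_j\}\ge c\,s_j\log(1/s_j)$. This gives the bound $c\,j^{-C}2^j$.

For the stationary example, choose $k'$ with $k<k'<pN/\min(1,\alpha)$ and build $g$ with $k'$ in place of $k$. Extend it periodically from a cube, centred at the origin, that contains $M$ in its interior. Let $g_*=g$ if $\alpha<1$, and $g_*=1+g$ otherwise. Let $W=\pm g_*(\cdot+S)$, with a fair random sign and $S$ uniform on the cube. The field $\sum\Gamma_i^{-1/\alpha}W_i$ is stationary, and has $C^k$ paths by \eqref{e:crit}.

Take $\psi=|\varphi|^p$, counted as zero at levels that are not regular. When $S$ is small and the sign is positive, all but countably many levels are regular for $W$, and $\Psi(W)=\infty$ by the first two computations above. Identity \eqref{e:one} holds for any non-negative $\psi$, whatever $k\ge1$. Lemma~\ref{l:stab} and Fatou's lemma now show that it tends to infinity.
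\end{proof}

Some regularity of the parameter set is also needed. Let $N\ge4$. On the unit sphere choose disjoint closed caps, with $m_j\ge cj^{-C}r_j^{1-N}$ of them of angular radius $r_j$ for each large $j$. To the unit ball attach, over each cap, the cone tangent to the sphere along the rim of the cap. The result is a compact convex set. The apexes of the $j$-th generation lie at a height of order $r_j^2$ above the sphere, and distinct apexes lie in distinct components of the part outside the ball. So for the polynomial field $f(t)=X|t|^2$, the mean number of components of the excursion set is at least $c\,m_jr_j^2$ for every $j$, and hence is infinite.

\section{On the mean Lipschitz-Killing curvatures}\label{s:LK}

For $0\le j\le N$, the $j$-th Lipschitz-Killing curvature of an excursion set $A$ is given by Crofton's formula
\begin{equation}\label{e:crofton}
\cL_j(A)=\int\varphi(A\cap F)\,\lambda_{N-j}(dF),
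\end{equation}
where $\lambda_{N-j}$ is the suitably normalised motion invariant measure on the $(N-j)$-dimensional flats of $\R^N$. We take this as the definition. It agrees with the definition by Steiner's formula for sets of positive reach \cite{Fe}. The idea of using \eqref{e:crofton} comes from \cite{AST}, where it was combined with isotropy. Since Theorem~\ref{t:main} holds on every slice of $M$, we can do without isotropy.

\begin{theorem}\label{t:LK}
Let $f$ satisfy the conditions of Theorem~\ref{t:main} with $p=1$. Then, for $0\le j\le N$, the variable $\cL_j(A_u(f,M))$ is integrable for $u>u_0$, and
\[
\lim_{u\to\infty}u^\alpha\,\E\{\cL_j(A_u(f,M))\}=\int\cL_j(A_1(g,M))\,\nu(dg).
\]
\end{theorem}

\begin{proof}
The flats meeting $M$ have finite measure. Each $M'=M\cap F$ is a convex polytope with no more vertices than $M$ has faces. The proof of Theorem~\ref{t:main} gives \eqref{e:main} on $M'$. It also bounds $\int\beta(A_1(g,M'))\,\nu(dg)$ and $u^\alpha\E\{\beta(A_u(f,M'))\}$ uniformly in $F$, the second bound being finite for $u>u_0$ and bounded as $u\to\infty$. Betti numbers are Borel functions of a compact set, so the integrands are jointly measurable. Apply Fubini's theorem and dominated convergence in \eqref{e:crofton}.
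\end{proof}

\section{Appendix: On the Betti numbers of smooth functions}

Here we prove Theorem~\ref{t:det}. We shall use two facts about polynomials on $\R^N$.

The first is Milnor's bound \cite{Mi}. For a set defined by finitely many non-strict polynomial inequalities, $\beta$ is bounded in terms of $N$ and the sum of their degrees.

The second is Yomdin's quantitative Sard theorem for polynomials \cite{Yo83,YC}. If $P$ has degree at most $m$, $Q$ is a cube of side $r$, and $\gamma>0$, then $P(\{x\in Q:|\nabla P(x)|\le\gamma\})$ can be covered by $C(N,m)$ intervals of length $\gamma r$.

\medskip\noindent{\bf Removing the boundary.}
Triangulate $M'$ without adding vertices. By \eqref{e:MV} it suffices to prove the theorem for each simplex $\Delta$ of the triangulation. One then takes the maximum of the seminorms, the union of the families of intervals, and the sum of the numbers $n_j$. Again by \eqref{e:MV},
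\begin{equation}\label{e:level}
\beta(A_y(g,\Delta))\le1+\beta(Z),\qquad Z=\{t\in\Delta:g(t)=y\}.
\end{equation}
Let $v_0,\dots,v_n$ be the vertices of $\Delta$. For $x\in\R^N$, write $\sigma=x_1^2+\dots+x_n^2$, and define
\[
\pi(x)=\frac{(1-\sigma)^2v_0+4\sum_{i=1}^nx_i^2v_i}{(1+\sigma)^2},\qquad
\iota\Big(\sum_{i=0}^nt_iv_i\Big)=\frac{(\sqrt{t_1},\dots,\sqrt{t_n},0,\dots,0)}{1+\sqrt{t_0}},
\]
the $t_i$ being barycentric coordinates. Then $\pi:\R^N\to\Delta$ is smooth, $\iota:\Delta\to[0,1]^N$ is continuous, and $\pi\circ\iota$ is the identity. We shall work with $G=g\circ\pi$, whose $C^k$ norm on $[-1,2]^N$ is at most $C\|g\|$.

From now on $Q$ is a closed dyadic subcube of $[0,1]^N$, of side $r$. We write $\widehat Q$ for its parent, $Q^*$ for the concentric cube of side $3r$, and $P_Q$ for the Taylor polynomial of $G$ of degree $m$ at the centre of $Q$. Define $\Lambda_l(g)$ as the least $\Lambda$ such that
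\begin{equation}\label{e:taylor}
|G-P_Q|\le\Lambda r^k\quad\text{and}\quad|\nabla G-\nabla P_Q|\le\Lambda r^{k-1}\quad\text{on }Q^*,\qquad\text{whenever }r\le2^{-l}.
\end{equation}
This is a seminorm, and Taylor's theorem gives $\Lambda_l(g)\le C_0\|g\|$. We choose $C_0$ so that also $|\nabla G|\le C_0\|g\|$ on $[-1,2]^N$. If $g$ is a polynomial, then $\Lambda_l(g)=O(2^{-l(m+1-k)})$, so by density $\Lambda_l(g)\to0$ for every $g$. Assume henceforth that $\Lambda_l(g)\le1$.

\medskip\noindent{\bf Covering the level set.}
Call $Q$ \emph{$y$-critical} if some $x\in Q^*$ has
\[
|G(x)-y|\le6r^k\qquad\text{and}\qquad|\nabla G(x)|\le6r^{k-1}.
\]
Fix a regular value $y$ of $G$. Since $m\ge N$, almost every $y$ is one. As $k>1$, no sufficiently small cube is $y$-critical. Let $\mathcal Q_y$ consist of the maximal cubes among those that have $r\le2^{-l}$, meet $\{G=y\}$, and are not $y$-critical. This is a finite family with disjoint interiors, and it covers $\{G=y\}\cap[0,1]^N$. We claim that
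\begin{equation}\label{e:claim}
\beta(Z)\le C\,\#\mathcal Q_y .
\end{equation}

For $Q\in\mathcal Q_y$ let $S_Q=\{x\in Q:|P_Q(x)-y|\le r^k\}$, and let $S$ be the union of these sets. By \eqref{e:taylor}, $\iota(Z)\subset S$, and $|G-y|\le2r^k$ on $S_Q$. Using a partition of unity, choose a smooth vector field $v$ on $\{\nabla G\ne0\}$ with $|v|\le1$ and $\langle v,\nabla G\rangle\ge|\nabla G|/2$.

Starting from $x\in S_Q$, follow $v$ or $-v$ towards the level $y$. Since $Q$ is not $y$-critical, $|G-y|$ decreases at a rate of at least $3r^{k-1}$ for as long as we remain in $Q^*$. We therefore reach $\{G=y\}$ within time $2r/3$, and do so before leaving $Q^*$. The crossing is transversal, so the point reached, $\varrho(x)$, is continuous in $x\in S$. The composition
\[
Z\xrightarrow{\ \iota\ }S\xrightarrow{\ \varrho\ }\{G=y\}\xrightarrow{\ \pi\ }Z
\]
is the identity, and so $\beta(Z)\le\beta(S)$.

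Now apply \eqref{e:MV} to the sets $S_Q$. A non-empty intersection involves at most $2^N$ of them, so its Betti numbers are bounded, by Milnor's theorem. Each cube of $\mathcal Q_y$ touches fewer than $3^N$ others of equal or larger size. Assigning each non-empty intersection to a smallest cube involved in it, we see that there are at most $C\,\#\mathcal Q_y$ of them. This proves \eqref{e:claim}.

\medskip\noindent{\bf The intervals.}
At most $2^{lN}$ cubes of $\mathcal Q_y$ have side $2^{-l}$. Any smaller $Q\in\mathcal Q_y$ has a $y$-critical parent, by maximality. It also contains a point where $G=y$, without being $y$-critical itself. Hence
\begin{equation}\label{e:leaf}
\max_Q|\nabla G|>6r^{k-1},\qquad\min_{\widehat Q^*}|\nabla G|\le6(2r)^{k-1}.
\end{equation}
Note that these conditions do not involve $y$.

If $\widehat Q$ is $y$-critical, then by \eqref{e:taylor} the level $y$ is within $7(2r)^k$ of a value taken by $P_{\widehat Q}$ at a point of $\widehat Q^*$ where $|\nabla P_{\widehat Q}|\le7(2r)^{k-1}$. By Yomdin's theorem, all such $y$ can be covered by $C_1=C_1(N,k)$ intervals of length $r^k$. Let $\cI_j(g)$ consist of these intervals, for all the cubes of side $2^{-j}$ that satisfy \eqref{e:leaf}. Then \eqref{e:det1} follows from \eqref{e:level} and \eqref{e:claim}.

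Let $\mathcal C$ be the family of cubes with $r<2^{-l}$ that satisfy the weaker conditions
\begin{equation}\label{e:C}
\max_Q|\nabla G|\ge5r^{k-1},\qquad\min_{\widehat Q^*}|\nabla G|\le7(2r)^{k-1}.
\end{equation}
Let $n_j(g)$ be $C_1$ times the number of these that have side $2^{-j}$. If $C_0\|\tilde g-g\|\le r^{k-1}$, then \eqref{e:leaf} for $\tilde g\circ\pi$ implies \eqref{e:C} for $G$. This gives both $\#\cI_j(g)\le n_j(g)$ and the last assertion of the theorem.

\medskip\noindent{\bf Packing.}
It remains to prove \eqref{e:det2}, which says that $\sum_{Q\in\mathcal C}|Q|\le C$.

Let $Q\in\mathcal C$, and let $x_Q$ maximise $|\nabla P_Q|$ over $Q$. By \eqref{e:taylor} and \eqref{e:C}, the maximum is at least $4r^{k-1}$. All norms on the polynomials of degree less than $m$ are equivalent. So, after rescaling, there is a $c=c(N,k)\le\frac12$ such that $|\nabla P_Q|$ is at least half of this maximum on the ball $B(x_Q,2cr)\subset Q^*$. Therefore
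\begin{equation}\label{e:ball}
|\nabla G|\ge r^{k-1}\quad\text{on }B(x_Q,2cr).
\end{equation}

Put $E_Q=B(x_Q,cr)$. Suppose that $E_Q$ meets $E_{Q_1}$, where $Q_1\in\mathcal C$ has side $r_1\le\eta r$. If $\eta=\eta(N,k)$ is small enough, then $\widehat Q_1^*\subset B(x_Q,2cr)$ and $7(2r_1)^{k-1}<r^{k-1}$. The second condition of \eqref{e:C} for $Q_1$ then contradicts \eqref{e:ball}.

Thus the cubes whose balls $E_Q$ contain a given point all have comparable sides, and there are boundedly many of each side. Since the balls lie in $[-1,2]^N$,
\[
\sum_{Q\in\mathcal C}|Q|\le C\sum_{Q\in\mathcal C}|E_Q|\le C ,
\]
and the proof is complete. \qed

\end{document}
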